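\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cusps and needles for arbitrary data]{Cusps and needles for the Hoang--Radosz equation with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hoang--Radosz equation is a nonlocal transport equation modeled on the C\'ordoba--C\'ordoba--Fontelos equation. Its singularities have been described for nonnegative, monotone, compactly supported data with a nondegenerate maximum. We remove all four assumptions. We determine exactly which solutions blow up and prove optimal upper and lower bounds for every singular profile. Generically, one of two things happens: a power cusp forms in an asymptotically self-similar way, or a whole interval collapses into a needle on top of a cusp that is not H\"older continuous.
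\end{abstract}

\maketitle

\section{Introduction}

A.~C\'ordoba, D.~C\'ordoba and M.~A.~Fontelos \cite{CCF} showed that smooth solutions of the active scalar equation
\begin{equation}\label{CCF}
\te_t+u\te_y=0,\qquad u=\mathcal H\te,
\end{equation}
where $\mathcal H$ is the Hilbert transform, can become singular in finite time. Several other proofs are given in \cite{SV}. Much less is known about the shape of the singularity. Computations point to a cusp at a maximum of $\te$ \cite{CCF,SV}. For the datum $(1+y^2)^{-1}$, Castro, Enciso and Fern\'andez recently obtained blowup with bounded $C^{2/5}$ norm and unbounded $C^{2/3}$ norm (see the account in \cite[Section 1]{LZ}). Self-similar singularities of related one-dimensional models are studied, for example, in \cite{HL,EGM}.

To get at the shape of the singularity, V.~Hoang and M.~Radosz \cite{HR} applied the hyperbolic cut-off of \cite{KS,CKY} to even solutions of \eqref{CCF}. They arrived at the following problem on $\R^+=[0,\infty)$:
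\begin{equation}\label{model}
\te_t+u\te_y=0,\qquad u_y(y,t)=\int_y^\infty\frac{\te_y(z,t)}{z}\,dz,\qquad u(0,t)=0 .
\end{equation}
Their main theorem concerns $C^2$ data with $\te_0'(0)=0$ such that
\begin{equation}\label{old}
\te_0\ge0,\qquad \te_0'\le 0,\qquad \te_0''(0)<0,\qquad \operatorname{supp}\te_0\text{ is compact}.
\end{equation}
It says that the solution blows up at a finite time $T_s$, that $\te(\cdot,T_s)\in C^2(0,\infty)$, and that
\begin{equation}\label{HRbound}
\te(y,T_s)\le\te_0(0)-cy^\nu
\end{equation}
near the origin, for some unspecified $\nu<1$. They left open whether $\te(\cdot,T_s)$ can jump at $y=0$, a scenario they called a needle.

Y.~Li and W.~Zhang \cite{LZ} have recently excluded a jump under the same assumptions \eqref{old}. They proved that $\te_0(0)-\te(y,T_s)=y^{\nu_2+o(1)}$ with $\nu_2=0.5693\ldots$ If $\te_0''$ is H\"older continuous at $0$, they also obtained a finite positive amplitude and a uniform $C^{\nu_2}$ bound. They point out that their analysis does not give convergence to a self-similar profile.

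Here we drop all of \eqref{old} and prove the following.
\begin{itemize}
\item The solution blows up if and only if $\te_0(0)$ is not the minimum of $\te_0$. The profile at the singular time never has a jump.
\item Every solution that blows up satisfies \eqref{HRbound}, with $\te$ replaced by its minimum over $[0,y]$. The best exponent valid for all data is $\nu_*=0.5968\ldots$
\item The optimal bound in the opposite direction is not a power of $y$. It is $\sqrt{2\log(1/y)}\,e^{-\sqrt{2\log(1/y)}}$, with an explicit constant.
\item At a maximum of any finite order the blowup is asymptotically self-similar, with an explicit profile. This is new also under \eqref{old}.
\item Needles do form, for an open set of data. They appear in the limit of the graphs and not in the pointwise limit.
\end{itemize}

The rest of this section explains the method. The results are stated in section \ref{sec:main} and proved in section \ref{sec:proofs}.

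\subsection{The velocity law of the model.}
Since $u(0,t)=0$, we have $\te(0,t)=\te_0(0)$. Put
\[
\De(y,t)=\te_0(0)-\te(y,t),\qquad m(x)=\te_0(0)-\te_0(x).
\]
An integration by parts in \eqref{model} gives $u_y=\De/y-\int_y^\infty\De\, z^{-2}dz$. Hence
\begin{equation}\label{u}
u(y,t)=-y\int_y^\infty\frac{\De(z,t)}{z^2}\,dz,\qquad yu_y-u=\De .
\end{equation}
The second identity is local, and it leads to a first integral for the flow map $\Phi$. This first integral is due to Li and Zhang \cite{LZ}. They showed that $Q=\log(x\Phi_x/\Phi)$ solves $xQ_x=1-e^Q+(xm'/m)Q$, and they found $\nu_2$ by a phase-line argument.

That equation degenerates at the zeros of $m$, which is where the new phenomena occur. We therefore use the unknown $A=\int_0^t\Phi(x,t')^{-1}dt'$. Its equation is equivalent to theirs where $m>0$, but it is regular across the zeros of $m$, and it yields the whole solution through $\Phi=1/A_t$. Two monotonicity formulas and a barrier then give bounds that hold for all data.

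\section{Main results}\label{sec:main}

We call $\te_0$ \emph{admissible} if it is bounded, belongs to $C^2(\R^+)$ and satisfies $\te_0'(0)=0$. A \emph{solution} on $[0,T)$ is a function $\te\in C^1(\R^+\times[0,T))$, bounded on compact time intervals, such that $\te_{yy}$ is continuous, $\te_y(0,t)=0$ and \eqref{model} holds. The integral in \eqref{model} is improper at infinity. For compactly supported data, the solutions below are those of \cite{HR}.

The flow map is defined by $\Phi_t=u(\Phi,t)$, $\Phi(x,0)=x$. We write $f\sim g$ if $f/g\to1$. The singularity is governed by the point
\[
s_0=\inf\{x\ge0:\ \te_0(x)<\te_0(0)\}.
\]

\begin{theorem}\label{thm1}
Every admissible $\te_0$ has a unique maximal solution, defined on an interval $[0,T_s)$. We have $T_s<\infty$ if and only if $\inf\te_0<\te_0(0)$. In that case the following holds as $t\to T_s$.
\begin{enumerate}
\item[(a)] $\Phi(\cdot,t)$ converges uniformly, and the limit vanishes exactly on $[0,s_0]$.
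\item[(b)] $\te(\cdot,t)$ converges pointwise on $\R^+$ and in $C^2_{\rm loc}(0,\infty)$. The limit $\te(\cdot,T_s)$ is continuous on $\R^+$.
\item[(c)] The graph of $\te(\cdot,t)$ converges in the Hausdorff distance to the union of the graph of $\te(\cdot,T_s)$ and the segment $\{0\}\times[\te_0(0),\max_{[0,s_0]}\te_0]$.
\end{enumerate}
\end{theorem}

We call the segment in (c) a \emph{needle} if it has positive length. This happens exactly when $\te_0$ is not constant on $[0,s_0]$.

Write $\De(y)=\De(y,T_s)$ and $\De_+=\max(\De,0)$. For real $k\ge2$, let $p_k>1$ solve $p-1=k\log p$, and put $\nu_k=k/p_k$. These exponents decrease from $\nu_2=0.5693\ldots$ to $0$ as $k\to\infty$. We also set
\begin{gather*}
\nu_*=\max_{\xi>0}\frac{2(e^\xi-1-\xi)}{\xi e^\xi}=0.5968\ldots,\\
\om(y)=\sqrt{2\log(1/y)}\;e^{-\sqrt{2\log(1/y)}} .
\end{gather*}

\begin{theorem}\label{thm2}
Let $\te_0$ be admissible with $T_s<\infty$.
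\begin{enumerate}
\item[(a)] There is $c>0$ such that
\[
\min_{[0,y]}\te(\cdot,T_s)\le\te_0(0)-cy^{\nu_*}\qquad(0\le y\le1).
\]
No smaller exponent is valid for all data, even among nonnegative, nonincreasing, compactly supported ones.
\item[(b)] If $k\ge2$ and $m(x)\le Cx^k$ near $0$, which is always true for $k=2$, then $\limsup_{y\to0}\De(y)/y^{\nu_k}>0$.
\item[(c)] We have
\[
\lim_{y\to0}\frac{\De_+(y)}{\om(y)}=\lim_{y\to0}\ \sup_{0\le t\le T_s}\frac{\De_+(y,t)}{\om(y)}=s_0|\te_0'(s_0)| .
\]
\end{enumerate}
\end{theorem}

When $m$ vanishes to finite order at $s_0$, we obtain exact asymptotics in space and time. Given $k\ge 2$, let $G$ be the solution of
\[
XG'=1+kG-e^G\quad(X>0),\qquad G(X)\sim X^{k-1}\quad(X\to0).
\]
It is found by one quadrature and increases from $0$ to $\log p_k$. Define the profile $\Theta_k$ by
\[
\Theta_k(Y(X))=X^k,\qquad Y(X)=\frac{(p_k-k)X^k}{1+kG(X)-e^{G(X)}} .
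\]
One checks that $XY'=e^GY$, so $Y$ is an increasing bijection of $\R^+$.

\begin{theorem}\label{thm3}
Let $\te_0$ be admissible and $m(x)\sim\ka x^k$ as $x\to0$, where $\ka>0$ and $k\ge2$. Put $\nu=\nu_k$ and $\rho(x)=m(x)/(\ka x^k)$.
\begin{enumerate}
\item[(a)] We have $\De(y)=y^{\nu+o(1)}$, and $c_*=\lim_{y\to0}\De(y)/y^\nu$ exists in $(0,\infty]$. It is finite if and only if
\begin{equation}\label{dini}
\int_0^1\Big|\rho(x)-\frac1x\int_0^x\rho(z)\,dz\Big|^2\frac{dx}x<\infty .
\end{equation}
\item[(b)] There is a function $H(t)=(T_s-t)^{\frac{\nu}{1-\nu}+o(1)}$ such that
\[
\frac{\te_0(0)-\te\big((T_s-t)H(t)\,\eta,\,t\big)}{H(t)}\longrightarrow\Theta_k(\eta)\qquad(t\to T_s),
\]
locally uniformly in $\eta\in\R^+$. Under \eqref{dini}, one can take for $H$ a constant multiple of $(T_s-t)^{\nu/(1-\nu)}$.
\end{enumerate}
\end{theorem}

For data satisfying \eqref{old}, the first assertion of (a) is contained in \cite[Theorem 1.2]{LZ}. For such data with $\te_0''$ H\"older continuous at $0$, \cite[Theorem 1.3]{LZ} gives $0<c_*<\infty$.

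\begin{theorem}\label{thm4}
Let $\te_0$ be admissible with $0<s_0<\infty$. Suppose that $m'(x)\sim k\ka(x-s_0)^{k-1}$ as $x\downarrow s_0$, where $\ka>0$ and $k\ge1$. Then, with $\ell=\log(1/y)$,
\begin{equation}\label{logcusp}
\De(y)\sim\ka s_0^k\,e^{1-k}\,(2k\ell)^{k/2}e^{-\sqrt{2k\ell}}\qquad(y\to0).
\end{equation}
The length of the collapsing interval satisfies
\begin{equation}\label{width}
\Phi(s_0,t)\sim e^{-k}\,(T_s-t)\,\De(T_s-t)\qquad(t\to T_s).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} In the topology of the $C^2(\R^+)$ norm, the set of data that blow up has an open dense subset $\mathcal U_1\cup\mathcal U_2$, with both parts open and nonempty. Data in $\mathcal U_1$ form a cusp $\De(y)=y^{\nu_2+o(1)}$ with self-similar profile $\Theta_2$ and no needle. Data in $\mathcal U_2$ form a needle on top of a cusp $\De(y)\sim c\,\om(y)$, $c>0$.

{\rm(ii)} Let $\te_0$ be admissible and $C^\infty$, with $T_s<\infty$. If the first nonzero derivative of $\te_0$ at $0$ has order $k$ and is negative, then $\De(y)\sim c_*y^{\nu_k}$ with $0<c_*<\infty$. In every other case, $\te(\cdot,T_s)$ is not H\"older continuous at $0$ with any exponent.
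\end{corollary}

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may depend on the datum, and $M=\sup|m|$. We use the smooth, positive, increasing functions
\[
h(\xi)=\int_0^1e^{\si\xi}d\si=\frac{e^\xi-1}{\xi},\qquad
E(\xi)=\int_0^1(1-\si)e^{\si\xi}d\si=\frac{h(\xi)-1}{\xi}
\]
on $\R$. The number $q_k=\log p_k$ is characterized by $h(q_k)=k$. Since $\nu_k=h(-q_k)$, we have $p_k>k$, and $\nu_k$ decreases to $0$.

\subsection{An ordinary differential equation for the flow map.}
Consider the equation
\begin{equation}\label{A}
xA_x=-A\,h(Q),\qquad Q=mA .
\end{equation}
We rewrite it for $B=xA$ and prescribe the value at infinity:
\begin{equation}\label{B}
B_x=-\frac{m}{x^2}\,B^2\,E\Big(\frac mx\,B\Big),\qquad B(\infty,t)=t .
\end{equation}
The functions $m/x$ and $(1+x)^{3/2}m/x^2$ are continuous on $[0,\infty]$. So in the variable $(1+x)^{-1/2}\in[0,1]$, problem \eqref{B} is a regular initial value problem. Its right-hand side is continuous, together with all its $B$-derivatives.

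For $t\ge0$, let $B(\cdot,t)$ be the solution, continued to the left as far as possible. It is smooth and increasing in $t$, and $B(\cdot,0)=0$. The variational equation gives $B_t>0$. Consequently, the set of $t\ge0$ for which $B(\cdot,t)$ exists on all of $[0,\infty]$ is an interval $[0,T_*)$ with $0<T_*\le\infty$. From now on, $A=B/x$ and $Q=mA$.

\begin{lemma}\label{lem:ode}
Problem \eqref{model} has a unique maximal solution, and $T_s=T_*$. For $x>0$ and $t<T_s$ we have $\De(\Phi(x,t),t)=m(x)$, $|\Phi_t|\le M$ and
\begin{equation}\label{flow}
A(x,t)=\int_0^t\frac{dt'}{\Phi(x,t')},\qquad x\Phi_x=e^Q\,\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\te$ be a solution on $[0,T)$. By \eqref{u}, $u$ and $u_y$ are continuous, and bounded on compact time intervals. So $\Phi(\cdot,t)$ is a $C^1$ diffeomorphism of $\R^+$ that transports $\te$. In particular $|\De|\le M$, and then $|u|\le M$.

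Let $\tilde A=\int_0^t dt'/\Phi$. By \eqref{u}, $\partial_t\log(x\Phi_x/\Phi)=m/\Phi$, and hence $x\Phi_x=e^{m\tilde A}\Phi$. Therefore
\[
x\tilde A_x=-\int_0^t\frac{x\Phi_x}{\Phi^2}\,dt'=-\int_0^te^{m\tilde A}\tilde A_t\,dt'=-\tilde A\,h(m\tilde A).
\]
Moreover, $x\tilde A$ tends to $t$ as $x\to\infty$ and has a finite limit as $x\to0$. Thus $\tilde A=A$ and $T\le T_*$. Uniqueness follows from $\Phi=1/A_t$.

Conversely, define $\Phi=1/A_t=x/B_t$ for $t<T_*$. Differentiating \eqref{A} in $t$ gives $x\partial_xA_t=-e^QA_t$. This is the second identity in \eqref{flow}, and it can be written as $\Phi_x=e^Q/B_t$. Since $m/x\in C^1(\R^+)$, the function $Q=(m/x)B$ is $C^1$ up to $x=0$. Hence $\Phi$ is $C^2$, each $\Phi(\cdot,t)$ is a diffeomorphism of $\R^+$, and $\Phi(x,0)=x$.

Put $\te=\te_0\circ\Phi^{-1}$ and $v=\Phi_t\circ\Phi^{-1}$, so that $\te_t+v\te_y=0$. Differentiating $\log(x\Phi_x/\Phi)=mA$ in $t$ gives $yv_y-v=\De$. If $u$ is defined by \eqref{u}, it follows that $(v-u)/y$ does not depend on $y$. At infinity, both $u/y$ and $\Phi_t/\Phi=-B_{tt}/B_t$ tend to $0$. So $v=u$, and $\te$ is a solution.
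\end{proof}

\begin{lemma}\label{lem:apriori}
Let $A$ be a positive solution of \eqref{A} on $[x_1,x_2]$, where $0<x_1<x_2$. If $m\ge\mu>0$ on this interval, then
\[
\mu A(x_2)\le\log\frac{x_2}{x_2-x_1}.
\]
\end{lemma}

\begin{proof}
We have $-xA_x\ge(e^{\mu A}-1)/\mu$, so $x(1-e^{-\mu A})$ is nonincreasing. Hence $x_2(1-e^{-\mu A(x_2)})\le x_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}.}
If $m\le0$ everywhere, then $B_x\ge0$. Hence $0\le B\le t$ and $T_s=\infty$.

Suppose now that $m$ is positive somewhere. Then $m\le0$ on $[0,s_0]$ and $m(s_0)=0$. To the left of any $x>s_0$ there is an interval as in Lemma \ref{lem:apriori}. Since $A$ decreases in $x$,
\begin{equation}\label{bdd}
\sup_{t<T_s}A(x,t)<\infty\qquad(x>s_0).
\end{equation}
On the other hand, $A(x,t)\ge\int_0^t(x+Mt')^{-1}dt'$. Thus $T_s<\infty$. We write $T=T_s$ in the rest of the paper.

By \eqref{bdd} and continuous dependence, $B(\cdot,T)$ exists on $(s_0,\infty]$. It does not extend to $s_0$. Otherwise it would extend to $0$, because $B_x\ge0$ where $m\le0$, and this contradicts $T=T_*$. Therefore
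\begin{equation}\label{escape}
B(x,T)\to\infty\qquad(x\downarrow s_0).
\end{equation}

Since $|\Phi_t|\le M$, the maps $\Phi(\cdot,t)$ converge uniformly to a continuous nondecreasing function $\Phi(\cdot,T)$. The formula $\Phi=x/B_t$ shows that $\Phi$ is $C^2$ on $(s_0,\infty)\times[0,T]$, with $\Phi>0$ and $\Phi_x>0$, and that \eqref{flow} holds there. If $s_0>0$, then $A(s_0,t)\ge A(x,t)$ for $x>s_0$, so \eqref{escape} gives $A(s_0,t)\to\infty$ as $t\to T$. By \eqref{flow}, this forces $\Phi(s_0,T)=0$. This proves (a).

Thus $\Phi(\cdot,T)$ is a homeomorphism of $[s_0,\infty)$ onto $\R^+$ and a $C^2$ diffeomorphism between the interiors. The convergence in (b) follows, and
\[
\De(\Phi(x,T))=m(x)\qquad(x\ge s_0).
\]
The limit is continuous at $0$ because $m(s_0)=0$. Finally, the graph of $\te(\cdot,t)$ is the curve $x\mapsto(\Phi(x,t),\te_0(x))$. These curves converge uniformly, which gives (c).\qed

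\subsection{Proof of Theorem \ref{thm2}, parts (a) and (b).}
In this subsection, $A$, $B$, $Q$ and $\Phi$ are evaluated at $t=T$.

\begin{lemma}\label{lem:limsup}
If $k\ge 2$ and $m\le Cx^k$ near $0$, then $\limsup_{x\downarrow s_0}Q\ge q_k$.
\end{lemma}

\begin{proof}
Otherwise $h(Q)\le k-\de$ near $s_0$ for some $\de>0$, and \eqref{A} gives $A\le Cx^{\de-k}$ there. If $s_0>0$, this contradicts \eqref{escape}. If $s_0=0$, we get $Q\le Cx^\de$, so $-x(\log B)_x=h(Q)-1\le Cx^\de$. Then $B$ is bounded, again contradicting \eqref{escape}.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $k\ge 2$, $p=p_k$, $q=q_k$ and $\gamma=p/h'(q)$. Put $D(\xi)=e^\xi-p-\gamma(h(\xi)-k)$. Then $\gamma>p/k$, $D\ge0$, $D(q)=0$, $D''(q)>0$, and
\begin{equation}\label{mono}
x\,\partial_x\log\big[\Phi\,x^{-p}(x^kA)^\gamma\big]=D(Q)\qquad(x>s_0).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $h'(q)<h(q)=k$. Next,
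\[
e^{-\xi}D'(\xi)=1-\gamma\int_0^1\si e^{(\si-1)\xi}d\si
\]
has a positive derivative and vanishes at $q$. Together with $D(q)=0$, this gives the claims on $D$. Identity \eqref{mono} follows from \eqref{A} and \eqref{flow}.
\end{proof}

\emph{Proof of (b).} Since $m$ is bounded, $m\le Cx^k$ on all of $\R^+$. By \eqref{mono},
\[
\Phi\le CA^{-p/k}(x^kA)^{p/k-\gamma}\qquad(s_0<x\le s_0+1).
\]
Lemma \ref{lem:limsup} provides $x_n\downarrow s_0$ with $Q(x_n)\ge q/2$. At these points $1/A\le2m/q$ and $x^kA\ge c$. As $\gamma>p/k$, we obtain $\Phi(x_n)\le Cm(x_n)^{p/k}$, which is (b).

\smallskip
\emph{The inequality in (a).} Fix $C_1$ with $m(z)\le C_1^2z^2$ on $\R^+$. Let $x>s_0$, $y=\Phi(x)$ and
\[
\mu=\max_{[0,x]}m=\max_{[0,y]}\De>0 .
\]
For $z\le x$ we have $m(z)\le\min(C_1^2z^2,\mu)$. Hence
\[
\frac{m(z)}z\le C_1\sqrt\mu,\qquad\int_0^x\frac{m_+(z)}{z^2}\,dz\le2C_1\sqrt\mu .
\]
We claim that $1/B(x)\le3C_1\sqrt\mu$. We may assume $1/B(x)>C_1\sqrt\mu$. By \eqref{escape}, there is a largest $x'\in(s_0,x)$ with $1/B(x')=C_1\sqrt\mu$. On $[x',x]$ we have $Q\le1$, so $E(Q)\le e-2<1$. Thus \eqref{B} gives $(1/B)_z\le m_+/z^2$ there, and the claim follows by integration.

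By the definition of $\nu_*$, and because $h\le1$ on $(-\infty,0]$,
\[
x\,\partial_x\log\big(B^2\Phi^{\nu_*}\big)=\nu_*e^Q-2\big(h(Q)-1\big)\ge0 .
\]
For $y\le1$ we conclude that $y^{\nu_*}\le CB(x)^{-2}\le C\mu$.

\smallskip
\emph{Optimality of $\nu_*$.} The idea is to prescribe $Q$ and compute the datum from it. Let $q$ be a point where the maximum defining $\nu_*$ is attained. Differentiation gives $E(q)=1$, so $q>1$. With $k=h(q)=1+q>2$ and $p=e^q$, we have $\nu_*=2(k-1)/p$. Given $0<\nu<\nu_*$, choose $\beta,\de>0$ such that
\begin{equation}\label{choice}
\beta+\de<k-2,\qquad k+\beta>\nu p(1+\de).
\end{equation}

We use the variable $\tau=\log(1/x)\ge0$. Take $a_n\ge2$ with $a_{n+1}/a_n\to\infty$ such that the intervals $I_n=[a_n,(1+\de+\beta)a_n]$ are disjoint. Let $f_0$ vanish outside these intervals. On $I_n$, let it rise linearly from $0$ to the value $\beta a_n$ at $\tau_n=(1+\de)a_n$, and then return to $0$ with slope $-1$. Let $f$ be the convolution of $f_0$ with a fixed nonnegative mollifier supported in $[-1,1]$. Then $f\ge0$ and $f'\ge-1$, and $f-f_0$, $f'$, $f''$ are bounded. For $0<x\le1$ define
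\[
\hat Q=qe^{-f},\qquad\hat A=\exp\int_0^\tau h(\hat Q)\,d\tau',\qquad m=\hat Q/\hat A .
\]
Since $\partial_\tau\log m=-f'-h(\hat Q)<0$, we have $m'(x)>0$.

We have $h(\hat Q)\ge1$ everywhere, and $h(\hat Q)=k>2$ at distance more than $1$ from the intervals $I_n$. Therefore $\log\hat A=(k-o(1))a_n$ at $\tau=a_n$, and
\[
\log\hat A-2\tau\ge(k-2-\beta-\de-o(1))\,a_n\qquad(a_n\le\tau\le a_{n+1}).
\]
So $x^2\hat A\to\infty$ and $m=o(x^2)$ as $x\to0$. The first two $\tau$-derivatives of $\log m$ are bounded, so also $m'=o(x)$ and $m''=o(1)$. Extend $m$ to a nondecreasing $C^2$ function on $\R^+$ that is constant for $x\ge2$. Then $\te_0=m(2)-m$ is admissible, nonnegative, nonincreasing and compactly supported, and $s_0=0$.

Both $\hat A$ and $A=A(\cdot,T)$ solve \eqref{A} on $(0,1]$, so they are equal or strictly ordered. If $\hat A<A$, comparison at $x=1$ gives $\hat A\le A(\cdot,t)$ for some $t<T$. Then $x\hat A$ is bounded, which is false. If $\hat A>A$, then $R=\log(\hat A/A)$ satisfies
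\[
R_\tau=h(\hat Q)-h(e^{-R}\hat Q)>0 .
\]
Since $\hat Q=q$ on a set of infinite measure, $R\to\infty$. Then $Q=e^{-R}\hat Q\to0$, contradicting Lemma \ref{lem:limsup}.

Hence $A=\hat A$ and $e^Q\le p$ on $(0,1]$. At $\tau=\tau_n$ this gives
\[
\log(1/\Phi)\le p(1+\de)a_n+C,\qquad\log(1/m)\ge(k+\beta-o(1))a_n .
\]
By \eqref{choice}, $\liminf_{y\to0}\De(y)/y^\nu=0$. As $\De$ is nondecreasing, the inequality in (a) fails with exponent $\nu$.\qed

\subsection{Proof of Theorem \ref{thm3}.}
Here $s_0=0$. Write $p=p_k$ and $q=q_k$.

\smallskip
\emph{Step 1: the exponent.} This step follows the phase-line idea of \cite{LZ}. In Steps 1 and 2 we work at $t=T$. The function $P=\ka x^kA$ satisfies
\[
Q=\rho P,\qquad x(\log P)_x=k-h(\rho P).
\]
Lemma \ref{lem:apriori} on $[x/2,x]$ shows that $P$ is bounded near $0$. Fix $\de\in(0,q)$. For small $x$, the quantity $k-h(\rho P)$ is at most $-c$ where $P\ge q+\de$, and at least $c$ where $P\le q-\de$.

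So if $P\ge q+\de$ at one small $x$, then $P\to\infty$ as $x\to0$, which is impossible. If $P\le q-\de$ at one small $x$, then $P\to0$, which contradicts Lemma \ref{lem:limsup}. Hence
\begin{equation}\label{limits}
P\to q,\qquad Q\to q,\qquad x\Phi_x/\Phi\to p\qquad(x\to0).
\end{equation}
In particular, $\Phi=x^{p+o(1)}$ and $\De(y)=y^{\nu+o(1)}$.

\smallskip
\emph{Step 2: the amplitude.} Let $L^2$ refer to the measure $dx/x$ near $0$. By Lemma \ref{lem:mono} and \eqref{limits}, $\Phi/x^p$ has a finite limit at $0$. This limit is positive if and only if $Q-q\in L^2$. Since $\De(\Phi)/\Phi^\nu=\ka\rho\,(x^p/\Phi)^\nu$, the limit $c_*\in(0,\infty]$ exists, and it is finite if and only if $Q-q\in L^2$.

Put $\bar\rho=\frac1x\int_0^x\rho$, $w=\rho-\bar\rho=x\bar\rho_x$ and $Z=\bar\rho P-q$. Then $Z\to0$ and
\[
xZ_x=wP-\alpha\,(Q-q),\qquad Q-q=Z+wP,
\]
where $\alpha=\alpha(x)\to qh'(q)>0$. Eliminating first $Q-q$ and then $wP$, we find for small $x$ that
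\[
x(Z^2)_x\le-cZ^2+Cw^2,\qquad x(Z^2)_x\le-cZ^2+C(Q-q)^2 .
\]
Integrate against $dx/x$. If either $w$ or $Q-q$ lies in $L^2$, then so does $Z$, and hence so does the other one. Since \eqref{dini} says $w\in L^2$, this proves (a).

\smallskip
\emph{Step 3: the inner limit.} Near $0$, $B$ is nonincreasing in $x$. So \eqref{escape} gives $B(0,t)\to\infty$ as $t\to T$. Define $\la(t)\downarrow0$, $\eps(t)$ and $W(t)$ by
\[
\ka\la^{k-1}B(0,t)=1,\qquad\eps=\Phi_x(0,t)=\frac1{B_t(0,t)},\qquad W=\frac{k-1}{p-k}\,\la\eps .
\]
Let $b(X,t)=B(\la X,t)/B(0,t)$. Then $Q(\la X,t)=\rho(\la X)X^{k-1}b$, and
\[
b_X=-\rho(\la X)X^{k-2}\,b^2\,E\big(\rho(\la X)X^{k-1}b\big),\qquad b(0,t)=1 .
\]
With $\rho$ replaced by $1$, the solution of this problem is $G(X)/X^{k-1}$. By continuous dependence, $b$ converges to it locally uniformly on $\R^+$ as $t\to T$. In particular $Q(\la X,t)\to G(X)$.

Recall that $XY'=e^GY$, and note that $Y\sim\frac{p-k}{k-1}X$ at $0$. So \eqref{flow} gives
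\begin{equation}\label{inner}
\frac{\Phi(\la X,t)}{W}=\frac{p-k}{k-1}\,X\exp\int_0^X\frac{e^{Q(\la X',t)}-1}{X'}\,dX'\longrightarrow Y(X)
\end{equation}
locally uniformly. The inverse functions then converge as well. With $H=\ka\la^k$, we obtain
\begin{equation}\label{profile}
\De(W\eta,t)/H\longrightarrow\Theta_k(\eta)\quad\text{locally uniformly on }\R^+ .
\end{equation}

\smallskip
\emph{Step 4: the scales.} Fix $x_0$ with $m>0$ on $(0,x_0]$. On this interval $0\le Q(x,t)\le Q(x,T)\le C$. Put
\[
S=\log\frac{\Phi(x,t)}{\Phi(x,T)},\qquad R=\log\frac{A(x,T)}{A(x,t)}\ge0 .
\]
Then $-xS_x=e^{Q(x,T)}-e^{Q(x,t)}$ and $-xR_x=h(Q(x,T))-h(Q(x,t))$. Hence $0\le-S_x\le-CR_x$, and so
\[
0\le S(\la X,t)-S(x_0,t)\le CR(\la X,t)\qquad(0<\la X\le x_0).
\]
For fixed $X>0$ and $t\to T$, we have $S(x_0,t)\to0$ and $R(\la X,t)\to\log(q/G(X))$. Also, by \eqref{limits} and \eqref{inner},
\[
S(\la X,t)=\log\frac{W}{\Phi(\la,T)}+\log\frac{Y(X)}{X^p}+o(1).
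\]
The function $1+k\xi-e^\xi$ has derivative $k-p<0$ at $\xi=q$. So $G\to q$ at a power rate as $X\to\infty$, and $Y/X^p$ has a limit $Y_\infty\in(0,\infty)$. Letting $t\to T$ and then $X\to\infty$, we conclude that $W\sim\Phi(\la,T)/Y_\infty$.

Put $F(\la)=\Phi(\la,T)/(Y_\infty\ka\la^k)$. Then $F\sim W/H$, and $\la F'/F\to p-k>0$ by \eqref{limits}. Differentiating the definition of $\la$ yields
\[
-\frac{dt}{d\la}=\frac{(k-1)\eps}{\ka\la^k}=\frac{(p-k)W}{\la H}\sim F'(\la).
\]
Therefore $T-t\sim F(\la)$ and $W\sim(T-t)H$. Finally, $F=\la^{p-k+o(1)}$, and $F\sim C\la^{p-k}$ under \eqref{dini}. Since $k/(p-k)=\nu/(1-\nu)$, part (b) follows from \eqref{profile}.\qed

\subsection{Proof of Theorem \ref{thm4}.}
Write $s=x-s_0$. Then $m\sim\ka s^k$ and $sm'/m\to k$ as $s\downarrow0$.

\smallskip
\emph{Step 1: the size of $Q$.} In Steps 1 and 2 we work at $t=T$. Lemma \ref{lem:apriori} on $[s_0+s/2,s_0+s]$ gives
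\begin{equation}\label{Qlog}
Q(x,T)\le C\log(1/s)
\end{equation}
for small $s$. The function $V=s\,h(Q)/x$ satisfies
\[
s(\log Q)_x=\frac{sm'}m-V,\qquad
s(\log V)_x=\frac{s_0}x+\frac{Qh'(Q)}{h(Q)}\Big(\frac{sm'}m-V\Big).
\]
Fix $\de\in(0,k)$. If $s$ is small and $V=k\pm\de$, then $Q$ is large, and so is $Qh'(Q)/h(Q)$. Thus $V_x<0$ where $V=k+\de$, and $V_x>0$ where $V=k-\de$.

It follows that each of the inequalities $V\ge k+\de$ and $V\le k-\de$, once true at a small $s$, holds for all smaller $s$. The first would give $Q\ge cs^{-\de/2}$, contradicting \eqref{Qlog}. The second would give $Q\le Cs^{\de/2}$, contradicting Lemma \ref{lem:limsup}. Hence $V\to k$. This means that $Q\to\infty$ and $s\sim ks_0Qe^{-Q}$, so
\begin{equation}\label{mQ}
m\sim\ka s_0^k(kQ)^ke^{-kQ}.
\end{equation}

\smallskip
\emph{Step 2: the profile.} By \eqref{mQ}, there is $C_0\in\R$ such that
\[
\log A=\log(Q/m)=kQ-(k-1)\log Q+C_0+o(1).
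\]
For small $s$, define $\tilde Q>1$ by $\log A=k\tilde Q-(k-1)\log\tilde Q+C_0$. Then $\tilde Q_x<0$ and $Q=\tilde Q+o(1)$. For $\ell=\log(1/\Phi)$, equations \eqref{A} and \eqref{flow} give
\[
\frac{d\ell}{d\tilde Q}=\frac{e^Q}{h(Q)}\Big(k-\frac{k-1}{\tilde Q}\Big)=k\tilde Q-(k-1)+o(1).
\]
Hence $2k\ell=(k\tilde Q-k+1)^2+o(\tilde Q)$, that is, $kQ=\sqrt{2k\ell}+k-1+o(1)$. Inserting this into \eqref{mQ} proves \eqref{logcusp}.

\smallskip
\emph{Step 3: the solution next to the collapsing interval.} Let $t\to T$, and put $y_0=\Phi(s_0,t)\to0$ and $A_0=A(s_0,t)\to\infty$. For fixed $L>1$, define $x_L=s_0+\si_L$ by $\Phi(x_L,t)=Ly_0$. Then $\si_L\to0$, and
\[
\int_{s_0}^{x_L}e^Q\,\frac{dx}x=\log L,\qquad\int_{s_0}^{x_L}h(Q)\,\frac{dx}x=\log\frac{A_0}{A(x_L,t)} .
\]
For every $\de>0$ we have $h(\xi)\le\de e^\xi+C_\de$, so the second integral tends to $0$. Thus $Q=(1+o(1))\ka A_0s^k$ uniformly on $(s_0,x_L]$.

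Let $N=\ka A_0\si_L^k$. For every $\de\in(0,1)$, the first identity now gives
\[
\de\si_L\,e^{(1-\de)^k(1+o(1))N}\le C,\qquad\si_L\,e^{(1+o(1))N}\ge c .
\]
Therefore $N\sim\log(1/\si_L)$. Taking logarithms, we get $\log(1/\si_L)\sim\frac1k\log A_0$. It follows that
\begin{equation}\label{flat}
\De(Ly_0,t)=m(x_L)\sim\mu(t):=\frac{\log A_0}{kA_0}\qquad\text{for each }L>1 .
\end{equation}

Next we show that, for $t$ close to $T$,
\begin{equation}\label{dom}
|\De(y,t)|\le C\mu\,(y/y_0)^{1/2}\qquad(y\ge y_0).
\end{equation}
Fix $\bar x>s_0$ such that $m'>0$, $xm'/m>h(2)$ and \eqref{Qlog} hold on $(s_0,\bar x]$. We have $x(\log Q)_x=xm'/m-h(Q)$ and $Q(x_2,t)\to\infty$. So $Q\ge2$ on $[x_2,\bar x]$. There $h(Q)\le e^Q/2$, and hence $A\Phi^{1/2}$ is nondecreasing in $x$. On the same interval,
\[
Q(x,t)\le Q(x,T)\le C\log(1/\si_2)\le C\log A_0 .
\]
Thus $m=Q/A\le C\mu(\Phi/y_0)^{1/2}$ on $[x_2,\bar x]$. This bound for $|m|$ extends to $[s_0,x_2]$ because $0\le m\le m(x_2)$ there. It extends to $x\ge\bar x$ because $|m|\le Cm(\bar x)$. This proves \eqref{dom}.

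\smallskip
\emph{Step 4: the rate of collapse.} By \eqref{u}, \eqref{flat}, \eqref{dom} and dominated convergence,
\[
-\dot y_0=\int_1^\infty\De(Ly_0,t)\,\frac{dL}{L^2}\sim\mu .
\]
Moreover, $|u|\le C\mu(y/y_0)^{1/2}$ for $y\ge y_0$. Hence $|\partial_t\Phi^{1/2}|\le-C\partial_ty_0^{1/2}$ for all $x\ge s_0$ and $t$ close to $T$. Integrating up to time $T$ with the label $x_L(t)$ held fixed, we obtain
\[
\big|\Phi(x_L(t),T)^{1/2}-(Ly_0(t))^{1/2}\big|\le Cy_0(t)^{1/2},
\]
with $C$ independent of $L$. So for a large fixed $L$, $\Phi(x_L,T)$ is comparable to $y_0$.

Let $\De_*(y)$ be the right-hand side of \eqref{logcusp}. It satisfies $y\De_*'/\De_*\to0$. Consequently
\[
\mu\sim m(x_L)=\De(\Phi(x_L,T))\sim\De_*(y_0),\qquad\frac d{dt}\,\frac{y_0}{\De_*(y_0)}\to-1 ,
\]
and so $y_0\sim(T-t)\De_*(y_0)$. With $\ell=\log(1/y_0)$ and $\ell'=\log(1/(T-t))$, this gives $\ell-\ell'=\sqrt{2k\ell}+O(\log\ell)$. Then $\sqrt{2k\ell}-\sqrt{2k\ell'}\to k$, so $\De_*(y_0)\sim e^{-k}\De_*(T-t)$. This proves \eqref{width}.\qed

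\subsection{Proof of Theorem \ref{thm2}, part (c).}
Let $K_0=s_0m'(s_0)$, which is nonnegative, and fix $K'>K>K_0$. Choose $x_1>s_0$ with $xm'\le K$ on $[s_0,x_1]$. Choose $Q_1\ge1$ such that $(1-K/K')e^\xi-1>h(\xi)$ for $\xi\ge Q_1$. With $R=\log(K'A)$, we claim that
\begin{equation}\label{barrier}
Q\le\max(Q_1,R)\qquad(s_0<x\le x_1,\ 0<t\le T).
\end{equation}
By continuity, it is enough to consider $t<T$. Then $Q\to0$ as $x\downarrow s_0$, so \eqref{barrier} holds near $s_0$. Wherever it fails, we have $K'A<e^Q$ and $Q>Q_1$, and hence
\[
xQ_x=xm'A-(e^Q-1)\le1-(1-K/K')e^Q<-h(Q)=xR_x<0 .
\]
So $\min(Q-Q_1,Q-R)$ decreases in $x$ wherever it is positive. It can therefore never become positive, which proves \eqref{barrier}.

Now let $T/2\le t\le T$ and $\ell=\log(1/\Phi)$. At $x=x_1$, both $\ell$ and $R$ are bounded uniformly in $t$. For fixed $t$,
\[
\frac{d\ell}{dR}=\psi(Q),\qquad\psi(\xi)=\frac1{h(-\xi)}=\xi+\frac{\xi}{e^\xi-1}.
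\]
The function $\psi$ is increasing, and $\psi(\xi)-\xi$ is integrable at $+\infty$. So \eqref{barrier} yields $\ell\le\frac12R_+^2+C$ on $(s_0,x_1]$. For large $\ell$, we get $R\ge\sqrt{2(\ell-C)}\ge Q_1$. Using \eqref{barrier} once more,
\[
m=Q/A\le K'Re^{-R}\le(K'+o(1))\,\om(\Phi)\qquad(\Phi\to0),
\]
uniformly in $t\in[T/2,T]$.

For $x\le s_0$ we have $m\le0$. Particles with $x\ge x_1$ stay away from the origin. For $t\le T/2$ we have $|\De(y,t)|\le Cy^2$. Since $K'>K_0$ was arbitrary,
\[
\limsup_{y\to0}\ \sup_{0\le t\le T}\frac{\De_+(y,t)}{\om(y)}\le K_0 .
\]
This proves (c) if $K_0=0$. If $K_0>0$, Theorem \ref{thm4} applies with $k=1$ and gives $\De(y)\sim K_0\,\om(y)$.\qed

\subsection{Proof of Corollary \ref{cor}.}
(i) Let $\mathcal U_1$ be the set of data with $m''(0)>0$. Let $\mathcal U_2$ be the set of data with $m''(0)<0$, $s_0<\infty$, $m<0$ on $(0,s_0)$ and $m'(s_0)>0$. Both sets are open and nonempty. Theorems \ref{thm1}, \ref{thm3} and \ref{thm4} give the stated behavior.

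For density, take a smooth compactly supported $\zeta$ with $\zeta(0)=1$, $\zeta'(0)=0$, $\zeta''(0)<0$ and $\zeta<1$ on $(0,\infty)$. Replacing $\te_0$ by $\te_0+\de\zeta$ replaces $m$ by $m_\de=m+\de(1-\zeta)$. Apply Sard's theorem to $m/(1-\zeta)$. For almost every $\de>0$, all positive zeros of $m_\de$ are simple and $m_\de''(0)\ne0$. If $m$ is positive somewhere, then $\te_0+\de\zeta\in\mathcal U_1\cup\mathcal U_2$ for these $\de$.

(ii) In the first case $\rho=1+O(x)$, so \eqref{dini} holds and Theorem \ref{thm3} applies. In every other case, $m\le C_kx^k$ near $0$ for all $k$. The claim then follows from Theorem \ref{thm2}(b), because $\nu_k\to0$.\qed

\begin{remark}
Condition \eqref{dini} can fail under \eqref{old}. Let $\tau=\log(1/x)$ and take $m=x^2(1+\tau^{-1/2}\sin\tau)$ near $0$. This function is $C^2$ and increasing there, with $m''(0)=2$. However,
\[
\rho-\bar\rho=\tfrac12\tau^{-1/2}(\sin\tau-\cos\tau)+O(\tau^{-3/2})
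\]
is not square integrable in $\tau$. Thus \eqref{HRbound} holds with the endpoint exponent $\nu_2$ for all data in \eqref{old}, while the singular profile need not be of class $C^{\nu_2}$.
\end{remark}

\begin{remark}
Silvestre and Vicol \cite{SV} conjectured an a priori $C^{1/2}$ bound for \eqref{CCF}. The model \eqref{model} has no such bound, even for smooth nonincreasing data, since $\nu_4=0.386\ldots$ Our proofs depend on the local identity in \eqref{u}, and we make no claim about \eqref{CCF} itself.
\end{remark}

\end{document}
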